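\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HR}{\hat{\mathbb R}^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathscr B}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A Short Proof of the Derivative Formula for Linear SDEs
Driven by L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.-Y. Wang's derivative formula for linear stochastic differential equations
with L\'evy noise is proved, under its original assumptions, from the
exponential formula for compound Poisson sums and the rule for differentiating
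a convolution. The proof exhibits the transition law as an average of
$W^{1,1}$ functions. It therefore also shows that the transition density
belongs to $W^{1,1}$ and that the semigroup maps bounded measurable functions
into $C^1$.
\end{abstract}

\noindent Running title: A Short Proof of the Derivative Formula

\section{Introduction}

A derivative formula expresses the gradient of a Markov semigroup as the
expectation of the test function against a weight, and so reduces gradient
estimates to moment bounds. For diffusions such formulae are due to Bismut
\cite{B} and to Elworthy and Li \cite{EL}; see \cite{T} for equations with
jumps.

For linear equations, Wang \cite[Theorem 3.1]{W} obtained a formula which uses
only an absolutely continuous lower bound of the L\'evy measure, building on his
use of the Mecke formula in \cite{W11}. Later work derives related formulae by
integration by parts for L\'evy processes \cite{DSX}, by Malliavin calculus for
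subordinate Brownian motions \cite{WXZ}, and by the lent particle method
\cite{Z}. As far as we know, the proof in \cite{W} is the only one in the
generality of that theorem. The purpose of this note is to give a simpler one.

The equation in question is
\begin{equation}\label{E}
\dd X_t=A_tX_t\,\dd t+\sigma_t\,\dd L_t .
\end{equation}
Here $L$ is a L\'evy process on $\R^d$ with L\'evy measure $\nu$ and arbitrary
drift and Gaussian part. The coefficients $A,\sigma$ are measurable
$d\times d$ matrix functions, each $\sigma_s$ is invertible, and
$A,\sigma,\sigma^{-1}$ are locally bounded. Define $T_{s,t}$ by
$\partial_tT_{s,t}=A_tT_{s,t}$, $T_{s,s}=I$, and put $T_t=T_{0,t}$. The solution
started at $x$ and its transition operator are
\[
X_t^x=T_tx+\int_0^tT_{s,t}\sigma_s\,\dd L_s,\qquad
P_tf(x)=\E f(X_t^x),\quad f\in\B_b(\R^d),
\]
where $\B_b(\R^d)$ denotes the bounded Borel functions.

The proof in \cite{W} first transfers the Mecke formula to the Skorokhod path
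space. It then proves uniform integrability of difference quotients when the
auxiliary function $g$ has compact support. Finally it removes the support
condition by a cut-off, which requires a further inverse moment estimate.

None of these three stages is needed here. We work with the finite-dimensional
random vector $(X_t^x,S)$, where $S$ is the sum of $g$ over the jumps. One
exponential formula gives both $\E S^{-1}$ and a representation of $P_tf$ as an
average of convolutions. The kernels of these convolutions lie in
$W^{1,1}(\R^d)$, with norm at most a multiple of $1/S$, so the representation
can be differentiated directly. The only remaining point is a product rule
across the singularity of the L\'evy density. This rule is used without proof in
\cite{W}, and we prove it below.

The idea of selecting one jump with probability proportional to $g$ is Wang's,
and we keep it. Identity \eqref{M} is a special case of Mecke's formula
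\cite{M}. We obtain it by differentiating a transform, the classical device
behind Steutel's size-bias identity for infinitely divisible laws (see
\cite{AGK}). No result of \cite{W} or \cite{M} is assumed.

Section 2 contains two lemmas. Section 3 proves the derivative formula and
deduces a gradient estimate. Section 4, which is not needed for the main
theorem, shows that the same representation also gives the Harnack inequalities.

\section{Preliminary}

Fix $t>0$ and let $\HR=\R^d\setminus\{0\}$. Throughout,
$\nu\ge\nu_0$, where $\nu_0(\dd z)=\rho_0(z)\dd z$ is an infinite measure. Split
$L=L^0+L^1$ into independent L\'evy processes with L\'evy measures $\nu_0$ and
$\nu-\nu_0$. The jump measure
\[
N=\sum_{s\le t,\ \Delta L_s^0\ne0}\delta_{(\Delta L^0_s,\,s)}
\]
is a Poisson random measure on $\R^d\times[0,t]$ with intensity
$\mu(\dd z,\dd s)=\rho_0(z)\dd z\,\dd s$. We write $N(k)$ and $\mu(k)$ for the
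integrals of a function $k$, and integrals in $(z,s)$ are over
$\R^d\times[0,t]$ unless otherwise indicated. Put
\[
B_s=T_{s,t}\sigma_s,\qquad J_s=\sigma_s^{-1}T_s,\qquad
\kappa=\sup_{s\le t}\|J_s\|<\infty .
\]
Since $B_sJ_s=T_t$, we have
\begin{equation}\label{shift}
X_t^{x+h}=X_t^x+B_sJ_sh,\qquad s\in[0,t],\ x,h\in\R^d .
\end{equation}

The probabilistic input is the compound Poisson formula
$\E\e^{N(\phi)}=\exp\mu(\e^\phi-1)$. It holds when $\operatorname{Re}\phi\le0$
and $\phi$ vanishes outside a set of finite $\mu$-measure, as one sees by
conditioning on the number of atoms in that set.

\begin{lem}\label{L1}
Let $g\ge0$ be measurable with $\mu(g\wedge1)<\infty$, and put $S=N(g)$,
$X=X_t^x$. Then $S<\infty$ a.s.,
\begin{equation}\label{Lap}
\E\e^{-rS}=\exp\big[-\mu(1-\e^{-rg})\big],\qquad r\ge0,
\end{equation}
and
\begin{equation}\label{M}
\E\int\Phi(X,S,z,s)\,N(\dd z,\dd s)
=\E\int\Phi\big(X+B_sz,\,S+g(z,s),\,z,s\big)\,\mu(\dd z,\dd s)
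\end{equation}
for every measurable $\Phi$ that is non-negative or makes one side absolutely
convergent.
\end{lem}

\begin{proof}
The sum $S$ is finite because $\E N(g\wedge1)<\infty$. For $\xi\in\R^d$ and
$k\ge0$ with $\mu(k\wedge1)<\infty$, we have
\begin{equation}\label{exp}
\E\,\e^{\ii\ip\xi X-N(k)}
=\E\,\e^{\ii\ip\xi X}\cdot
\exp\Big[-\int\e^{\ii\ip\xi{B_sz}}\big(1-\e^{-k(z,s)}\big)\,\mu(\dd z,\dd s)\Big].
\end{equation}
Indeed, by the L\'evy--It\^o decomposition, $X$ is the sum of
$\int_{|z|>\ve}B_sz\,\dd N$ and a vector independent of the restriction of $N$
to $\{|z|>\ve\}$. So the compound Poisson formula gives \eqref{exp} for
$k1_{\{|z|>\ve\}}$, and we let $\ve\downarrow0$.

Take $k=rg+\lambda1_D$, where $r,\lambda\ge0$ and $\mu(D)<\infty$. The case
$\xi=0$, $\lambda=0$ is \eqref{Lap}. Differentiating at $\lambda=0+$ gives
\[
\E\big[\e^{\ii\ip\xi X-rS}N(D)\big]
=\E\big[\e^{\ii\ip\xi X-rS}\big]\int_D\e^{\ii\ip\xi{B_sz}-rg(z,s)}\,\mu(\dd z,\dd s),
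\]
which is \eqref{M} for $\Phi(y,a,z,s)=\e^{\ii\ip\xi y-ra}1_D(z,s)$. A finite
measure on $\R^d\times[0,\infty)$ is determined by its Fourier--Laplace
transform. Hence the $\sigma$-finite measures defined by the two sides of
\eqref{M} agree on all rectangles $C\times D$ with $\mu(D)<\infty$, and so they
coincide.
\end{proof}

The second lemma is the product rule. We use two textbook facts.
\begin{itemize}
\item A function in $W^{1,1}_{loc}(U)$, with $U$ open, has a version that is
locally absolutely continuous on the part in $U$ of almost every line parallel
to a coordinate axis. Its classical and weak partial derivatives agree a.e.
\cite[Theorem 2.1.4]{Zi}.
\item An everywhere differentiable function on a compact interval is absolutely
continuous if its derivative is integrable \cite[Theorem 7.21]{R}.
\end{itemize}

\begin{lem}\label{L2}
Let $\rho_0\in W^{1,1}_{loc}(\HR)$, and let $q\ge0$ be differentiable on $\R^d$
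with $\rho_0q+\rho_0|\nabla q|+q|\nabla\rho_0|\in L^1(\R^d)$. Then
$u=\rho_0q$ belongs to $W^{1,1}(\R^d)$, and
$\nabla u=\rho_0\nabla q+q\nabla\rho_0$. Consequently, for $F\in\B_b(\R^d)$ the
function $y\mapsto\int F(y+z)u(z)\dd z$ is $C^1$, and
\begin{equation}\label{conv}
\nabla_y\int_{\R^d}F(y+z)u(z)\,\dd z=-\int_{\R^d}F(y+z)\nabla u(z)\,\dd z .
\end{equation}
\end{lem}

\begin{proof}
Every neighbourhood of $0$ has infinite $\nu_0$-measure, while $q$ is continuous
and $\nu_0(q)<\infty$. Thus $q(0)=0$.

Put $u_\ve=(\rho_0-\ve)^+(q-\ve)^+$. On almost every line parallel to the $j$th
axis, $\rho_0$ is locally absolutely continuous off the origin and
$\rho_0\partial_jq$ is integrable. On such a line, $u_\ve$ vanishes near each
zero of $q$, the origin included, and near each zero of $\rho_0$. Near any other
point $\rho_0$ is bounded away from zero, so $\partial_jq$ is integrable and $q$
is absolutely continuous. Hence $u_\ve$ is locally absolutely continuous on the
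whole line, with
\[
\partial_ju_\ve=1_{\{\rho_0\wedge q>\ve\}}
\big\{(\rho_0-\ve)\partial_jq+(q-\ve)\partial_j\rho_0\big\}\quad\text{a.e.}
\]
By Fubini's theorem this is the weak derivative of $u_\ve$ on $\R^d$. The
derivative of a non-negative function vanishes at its zeros wherever it exists.
So dominated convergence gives $u_\ve\to u$ and
$\nabla u_\ve\to\rho_0\nabla q+q\nabla\rho_0$ in $L^1$ as $\ve\downarrow0$, which
proves the first assertion.

For $u\in C_c^\infty(\R^d)$, \eqref{conv} follows by differentiating
$\int F(z)u(z-y)\dd z$. It extends to $u\in W^{1,1}(\R^d)$ by density, since both
integrals in \eqref{conv} then converge uniformly in $y$.
\end{proof}

\section{Derivative formula and gradient estimates}

The following is \cite[Theorem 3.1]{W}, where $S$ and $N(\dd z,\dd s)$ are
written $L^0(g)$ and $L^0(\dd z,\dd s)$, together with the additional conclusion
that $P_tf\in C^1$. Gradients of functions of $(z,s)$ are taken in $z$, and
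$\nabla(\rho_0g)=\rho_0\nabla g+g\nabla\rho_0$.

\begin{thm}\label{T}
Suppose that $\nu(\dd z)\ge\rho_0(z)\dd z$, where
$0\le\rho_0\in W^{1,1}_{loc}(\HR)$ and $\int\rho_0(z)\dd z=\infty$. Let $g\ge0$ be
measurable on $\R^d\times[0,t]$ and differentiable in $z$, and assume that
\begin{equation}\label{C}
\begin{split}
&\gamma:=\int_0^\infty\exp\big[-\mu(1-\e^{-rg})\big]\dd r<\infty,\\
&\int\big\{\rho_0g+\rho_0|\nabla g|+g|\nabla\rho_0|\big\}(z,s)\,\dd z\,\dd s<\infty .
\end{split}
\end{equation}
Put $S=N(g)$. Then for every $f\in\B_b(\R^d)$ we have $P_tf\in C^1(\R^d)$ and
\begin{align}
\nabla P_tf(x)
&=-\E\int f(X_t^x+B_sz)\,
\frac{J_s^*\{S\nabla(\rho_0g)+g^2\nabla\rho_0\}}{(S+g)^2}(z,s)\,\dd z\,\dd s
\label{D1}\\
&=\E\bigg[f(X_t^x)\int
\frac{J_s^*\{\rho_0g\nabla g-S\nabla(\rho_0g)\}}{S^2\rho_0}(z,s)\,N(\dd z,\dd s)\bigg].
\label{D2}
\end{align}
\end{thm}

\begin{proof}
Integrating \eqref{Lap} in $r$ gives $\E S^{-1}=\gamma<\infty$. In particular
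$0<S<\infty$ a.s. For $a>0$ put $u_a=\rho_0g/(a+g)$. Apply \eqref{M} to
$\Phi(y,a,z,s)=f(y)g(z,s)/a$, with $\Phi=0$ for $a=0$. Since $N(g)/S=1$, we get
\begin{equation}\label{rep}
P_tf(x)=\E\int f(X_t^x+B_sz)\,u_S(z,s)\,\dd z\,\dd s .
\end{equation}

Let $m(s)=\int_{\R^d}\{\rho_0g+\rho_0|\nabla g|+g|\nabla\rho_0|\}(z,s)\dd z$, which
is integrable on $[0,t]$. The function $q=g/(a+g)$ satisfies $q\le g/a$ and
$|\nabla q|\le|\nabla g|/a$. So whenever $m(s)<\infty$, Lemma \ref{L2} shows that
$u_a(\cdot,s)\in W^{1,1}(\R^d)$, that
\begin{equation}\label{grad}
\nabla u_a=\frac{a\nabla(\rho_0g)+g^2\nabla\rho_0}{(a+g)^2}
=\frac{(a+g)\nabla(\rho_0g)-\rho_0g\nabla g}{(a+g)^2},
\end{equation}
and that
\begin{equation}\label{norm}
\int_{\R^d}\big(u_a+|\nabla u_a|\big)(z,s)\,\dd z\le\frac{m(s)}a .
\end{equation}

By \eqref{shift}, the $\dd z$-integral in \eqref{rep} equals
$\int F(J_sx+z)u_S(z,s)\dd z$, where $F(z)=f(X_t^0+B_sz)$. By \eqref{conv} it is
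$C^1$ in $x$. By \eqref{norm} its gradient is bounded by
$\kappa\|f\|_\infty m(s)/S$, which does not depend on $x$ and is integrable with
respect to $\mathbb P\times\dd s$. Therefore $P_tf\in C^1(\R^d)$ and
\begin{equation}\label{D0}
\nabla P_tf(x)=-\E\int f(X_t^x+B_sz)\,J_s^*\nabla u_S(z,s)\,\dd z\,\dd s ,
\end{equation}
the integral being absolutely convergent.

The first expression in \eqref{grad} turns \eqref{D0} into \eqref{D1}. By the
second, and because $\nabla\rho_0=0$ a.e. on $\{\rho_0=0\}$, the right side of
\eqref{D0} is the right side of \eqref{M} for
\[
\Phi(y,a,z,s)=f(y)\,
\frac{J_s^*\{\rho_0g\nabla g-a\nabla(\rho_0g)\}}{a^2\rho_0}(z,s),
\]
with $\Phi=0$ where $a\rho_0=0$. The left side of \eqref{M} is then \eqref{D2}.
\end{proof}

If $g$ and $\rho_0g$ are $C^1$ in $z$ on all of $\R^d$, then so is $u_a$, and the
first part of Lemma \ref{L2} can be skipped. In general the origin needs some
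care. For $d=1$, with $\rho_0=z^{-2}1_{\{z>0\}}$ and $g=z^2$ near $0$, the product
$\rho_0g$ has a jump there. This case is excluded by \eqref{C} because
$\rho_0|\nabla g|$ is not integrable.

The representation \eqref{rep} also describes the transition density, and it
gives $L^p$ gradient estimates of the kind found in \cite[Corollary 3.2]{W}.

\begin{cor}\label{Cor}
Under the assumptions of Theorem $\ref{T}$, the law of $X_t^x$ has a density in
$W^{1,1}(\R^d)$. Moreover, let $p>1$, $p'=p/(p-1)$, and
$H=|\nabla\log\rho_0|\vee|\nabla\log(\rho_0g)|$ on $\{\rho_0g>0\}$. Then
\[
|\nabla P_tf|\le(P_t|f|^p)^{1/p}
\bigg(\gamma\int_{\{\rho_0g>0\}}\big(\|J_s\|H\big)^{p'}g\,\dd\mu\bigg)^{1/p'},
\qquad f\in\B_b(\R^d).
\]
\end{cor}

\begin{proof}
By \eqref{rep} the density is
\[
y\mapsto\E\int_0^tu_S\big(B_s^{-1}(y-X_t^x),s\big)\,|\det B_s|^{-1}\dd s .
\]
Since $B_s^{-1}=J_sT_t^{-1}$ is bounded, it lies in $W^{1,1}(\R^d)$ by
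\eqref{norm} and Fubini's theorem.

Next, \eqref{grad} shows that $\nabla u_S$ vanishes a.e. on $\{\rho_0g=0\}$.
Elsewhere $\nabla u_S/u_S$ is a convex combination of $\nabla\log(\rho_0g)$ and
$\nabla\log\rho_0$, so $|\nabla u_S|\le Hu_S$. Apply H\"older's inequality to
\eqref{D0}, and use \eqref{rep} for $|f|^p$ together with $u_S\le\rho_0g/S$.
\end{proof}

\section{Harnack inequality}

The inequalities of \cite[Theorems 4.1 and 4.2]{W} can be derived from
\eqref{rep} as well, again without passing to path space. The deduction is
essentially the one in \cite{W}, and we claim no novelty for it.

Let $\rho_0$ and $g=g(z)$ be positive and measurable on $\HR$, with
$\nu_0(g\wedge1)<\infty$. Since $N$ has infinitely many atoms, $0<S<\infty$ a.s.,
and this is all that the proof of \eqref{rep} used. Thus
$\Q=u_S(z)\,\mathbb P(\dd\omega)\dd z\,\dd s$ is a probability measure. For
$h\in\R^d$ and $\theta>0$ put
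\[
R=\frac{u_S(z)}{u_S(z+J_sh)},\qquad
\gamma(\theta)=\frac1{\Gamma(\theta)}\int_0^\infty
r^{\theta-1}\exp\big[-t\nu_0(1-\e^{-rg})\big]\dd r .
\]
By \eqref{Lap}, $\gamma(\theta)=\E S^{-\theta}$.

\begin{thm}\label{TH}
For $p>1$, $\theta=1/(p-1)$ and positive $f\in\B_b(\R^d)$,
\begin{align*}
(P_tf(x+h))^p&\le P_tf^p(x)\,(\E_\Q R^\theta)^{1/\theta},\\
P_t\log f(x+h)&\le\log P_tf(x)+\E_\Q\log^+R .
\end{align*}
If $\log(\rho_0g)$ and $g$ are Lipschitz on $\HR$ with constants $K_1$ and $K_2$,
then
\begin{align*}
(\E_\Q R^\theta)^{1/\theta}
&\le\e^{K_1\kappa|h|}\Big\{1+(K_2\kappa|h|)^{\theta\wedge1}\,
\gamma(\theta)^{1/(\theta\vee1)}\Big\}^{1/(\theta\wedge1)},\\
\E_\Q\log^+R&\le\kappa|h|\big(K_1+K_2\gamma(1)\big).
\end{align*}
\end{thm}

\begin{proof}
Let $F=f(X_t^{x+h}+B_sz)$. By \eqref{rep}, \eqref{shift} and a translation in $z$,
\[
P_tf(x+h)=\E_\Q F,\qquad P_tf(x)=\E_\Q[F/R],
\]
and likewise for $f^p$ and $\log f$. The first two inequalities follow from
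H\"older's inequality applied to $F=(FR^{-1/p})R^{1/p}$, and from Jensen's
inequality applied to $\log F\le\log(F/R)+\log^+R$.

Under the Lipschitz conditions,
\[
R\le\e^{K_1\kappa|h|}\Big(1+\frac{K_2\kappa|h|}{S+g(z)}\Big).
\]
Taking $\Phi=\varphi(a)g(z)/a$ in \eqref{M} shows that $S+g(z)$ under $\Q$ has the
law of $S$. The bound on $\E_\Q R^\theta$ now follows from Minkowski's inequality
when $\theta\ge1$, and from $(1+b)^\theta\le1+b^\theta$ when $\theta<1$. The last
bound follows from $\log(1+b)\le b$.
\end{proof}

By the Markov property and Jensen's inequality, the constants obtained for $t=1$
remain valid for $t>1$. If $A_s\le\alpha I$ and $\|\sigma_s^{-1}\|\le\lambda$ on
$[0,1]$, then $\kappa\le\lambda\e^{\alpha\vee0}$ for $t\le1$. This gives the
inequalities in the form of \cite{W}, with three conventions made explicit: $S$ is
finite, $\alpha\ge0$, and $\|\nabla\cdot\|_\infty$ means the Lipschitz constant.

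\end{document}
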